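# One good site: a short proof of Marton's entropy inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marton proved that relative entropy with respect to a weakly dependent measure is bounded by a sum of squared single-site discrepancies. This gives approximate tensorization of entropy and a logarithmic Sobolev inequality. Her proof controls all sites at once, by showing that a Gibbs sampler contracts a special transportation metric. We observe that it is enough to control one site, which may be chosen freely. Under Dobrushin's condition such a site can be read off from an optimal coupling. The resulting proof takes less than a page, uses no Markov chain and no metric property of the transportation cost, and replaces the operator norm by the spectral radius. The same coupling gives a short proof of Marton's theorem on strongly mixing lattice systems.

## 1. Statements

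Let $S$ be a finite set and let $p\ll q$ be probability measures on $S^n$. We write $|r-s|$ for total variation distance, $D$ for relative entropy, and $\|\cdot\|$ for the Euclidean norm and its operator norm.

For a set $I$ of sites, $p_I(\cdot|y)$ is the law under $p$ of the coordinates in $I$, given that the others agree with $y$. The same notation applies to $q$. The *local discrepancy* at site $i$ is
$$b_i(y)=|p_i(\cdot|y)-q_i(\cdot|y)|.$$

A *pinning* is a pair $(p',q')=(p_I(\cdot|y),q_I(\cdot|y))$ with $p(y)>0$. The sites in $I$ are called *free*, and configurations on $I$ are extended by the pinned values. Pinning does not change $b_i$ at a free site, and a pinning of a pinning is a pinning.

Let $\alpha$ be the smallest nonzero value of $q(X_i=a\mid X_J=x_J)$, over all $J$, $i\notin J$, $a\in S$ and $x_J$ of positive probability. These probabilities are averages of the numbers $q_i(a|x)$. So for $q$ of full support,
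$$\alpha=\min_{i,x}q_i(x_i|x),$$
which is Marton's constant. When $q$ has zeros her definition needs this correction; Section 6 gives a counterexample without it.

The *disagreement vector* of a coupling $(Y,X)$ is $u=(\mathbb P(Y_i\ne X_i))_i$. Marton's cost $W_2$ between two measures is the minimum of $\|u\|$ over their couplings. Her transportation condition is
$$W_2^2(p',q')\le C\sum_{i\in I}\mathbb E_{p'}b_i^2\qquad\text{for every pinning }(p',q').\tag{T}$$

The theorems are numbered as in [1].

**Theorem 1.** *If (T) holds, then*
$$D(p\|q)\le\frac{2C}{\alpha}\sum_{i=1}^n\mathbb E_p b_i^2\le\frac C\alpha\sum_{i=1}^n\mathbb E_pD\big(p_i(\cdot|Y)\,\|\,q_i(\cdot|Y)\big).\tag{E}$$

For the next theorem the laws $q_i(\cdot|x)$ are given for all $x\in S^n$. A *Dobrushin matrix* is a nonnegative matrix $A=(a_{ki})$ with zero diagonal such that
$$|q_i(\cdot|x)-q_i(\cdot|x')|\le a_{ki}\qquad\text{whenever $x,x'$ differ only at $k$}.$$
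Its spectral radius is $\rho=\lim_t\|A^t\|^{1/t}\le\|A\|$.

**Theorem 2.** *Let $A$ be a Dobrushin matrix of $q$, and let $p\ll q$ be arbitrary.*

*(a) If $\rho<1$, then (E) holds with $C=(1-\rho)^{-2}$.*

*(b) If $\|A\|<1$, then (T) holds with $C=(1-\|A\|)^{-2}$.*

Theorem 3, that strong mixing on $\mathbb Z^d$ implies (T), is stated and proved in Section 4.

## 2. Previous work and what is new

The three theorems are due to Marton [1]. Her version of (E) has constants $4C/\alpha$ and $2C/\alpha$, and her Theorem 2(a) has $\|A\|$ in place of $\rho$. Götze, Sambale and Sinulis [2] rewrote her proof for measures of full support. Sambale and Sinulis [3] treated hard constraints using a lower bound on conditional marginals. This argument is the simplest I know in the literature, and recent work such as [4] still relies on Marton's theorem.

Other approaches use different hypotheses:

- Caputo, Menz and Tetali [5] assume a different weak-dependence condition.
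- Caputo and Salez [6] assume nonnegative sectional curvature.
- Blanca et al. [7] allow $\rho<1$ and use spectral independence, but their entropy bounds are for spin systems on graphs of bounded degree.
- For finite-range interactions, the log-Sobolev inequality under strong mixing is due to Stroock and Zegarlinski [8], with a simpler proof by Cesi [9].

Marton's route from Dobrushin's condition to (E) has four parts:

1. the triangle inequality for $W_2$, which rests on the gluing lemma;
2. contraction of the Gibbs sampler in $W_2$;
3. a bound on how far one step of the sampler moves $p$;
4. an induction that averages the chain rule over all sites.

**The new step** is the Lemma below. It applies the chain rule at one site, chosen according to $p$ and the pinning. For Theorem 1 alone this is a small saving. Its value is that the Lemma asks for much less than (T), namely one scalar inequality at one site. Parts 1–3 are then replaced by the remark that resampling a site cannot improve an optimal coupling.

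No particular norm is involved, so the spectral radius appears at no extra cost. Theorem 2(a) therefore covers Marton's condition and Dobrushin's original row-sum or column-sum condition together. To my knowledge this form, with no restriction on the interactions, is new.

For Theorem 3 we also dispense with the block Gibbs sampler, Goldstein's maximal coupling theorem, and the recursive bisection in Lemma 4 of [1]. The only result quoted in that proof is Kantorovich duality on a finite set.

**Borrowed ideas.** Combining the chain rule with a reverse Pinsker inequality is Marton's idea. Our gain of a factor 2 comes only from a sharper standard form of that inequality. Improving a coupling by local resampling goes back to Dobrushin [10], and for blocks to Dobrushin and Shlosman [11]. Inequality (1) below is the coupling form of Dobrushin's comparison theorem; see [12]. The spectral radius step is the Collatz–Wielandt argument. The sum over cubes in Section 4 is as in [11] and [1].

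## 3. Proofs of Theorems 1 and 2

Call a free site $i$ of a pinning $(p',q')$ *good* if the $i$-th marginals $r$ of $p'$ and $s$ of $q'$ satisfy
$$|r-s|^2\le C\,\mathbb E_{p'}b_i^2.$$

**Lemma.** *If every pinning that has a free site has a good site, then (E) holds.*

*Proof.* We show by induction on $|I|$ that every pinning satisfies
$$D(p'\|q')\le\frac{2C}\alpha\sum_{j\in I}\mathbb E_{p'}b_j^2.$$
The case $I=\emptyset$ is trivial. Otherwise take a good site $i$, with marginals $r\ll s$. The chain rule gives
$$D(p'\|q')=D(r\|s)+\sum_a r(a)\,D\big(p'(\cdot|Y_i=a)\,\|\,q'(\cdot|X_i=a)\big).$$
By induction, the last sum is at most $\frac{2C}\alpha\sum_{j\in I\setminus\{i\}}\mathbb E_{p'}b_j^2$.

The numbers $|r(a)-s(a)|$ are at most $|r-s|$ and sum to $2|r-s|$. Using $\log t\le t-1$, we get
$$D(r\|s)\le\sum_{a:\,s(a)>0}\frac{(r(a)-s(a))^2}{s(a)}\le\frac2\alpha|r-s|^2\le\frac{2C}\alpha\mathbb E_{p'}b_i^2.$$
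This completes the induction. The second inequality in (E) is Pinsker's inequality, $|r-s|^2\le\frac12D(r\|s)$, applied to each $b_i$. ∎

Given a pinning $(p',q')$, fix a coupling $(Y,X)$ of $p'$ and $q'$ that minimizes $\|u\|$. Put $\beta_i=\mathbb E_{p'}b_i$. The $i$-th marginals are at distance at most $u_i$, so
$$\text{site $i$ is good whenever }u_i^2\le C\,\mathbb E_{p'}b_i^2.$$

**Proof of Theorem 1.** Condition (T) says that $\sum_{i\in I} u_i^2\le\sum_{i\in I} C\,\mathbb E_{p'}b_i^2$. Some term on the left is at most the corresponding term on the right. That site is good, and the Lemma applies. ∎

**Proof of Theorem 2.** Regard $u$ as a row vector in $\mathbb R^n$, equal to zero at the pinned sites. Fix a free site $i$. Given $(Y,X)$, resample $(Y_i,X_i)$ from a maximal coupling of $p_i(\cdot|Y)$ and $q_i(\cdot|X)$.

The result is again a coupling of $p'$ and $q'$, and only the $i$-th entry of $u$ can have changed. By minimality that entry has not decreased. Hence
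$$u_i\le\mathbb E|p_i(\cdot|Y)-q_i(\cdot|X)|\le\beta_i+\mathbb E|q_i(\cdot|Y)-q_i(\cdot|X)|\le\beta_i+(uA)_i.\tag{1}$$
For the last step, change $Y$ into $X$ one coordinate at a time.

(a) Some free site satisfies $(uA)_i\le\rho u_i$. Otherwise $u\ne0$ and $uA\ge\lambda u$ coordinatewise for some $\lambda>\rho$. Since $A$ is nonnegative, this gives $uA^t\ge\lambda^tu$ and so $\|A^t\|\ge\lambda^t$ for all $t$, contradicting the definition of $\rho$.

At that site, (1) gives $u_i\le\beta_i/(1-\rho)$. Since $\beta_i^2\le\mathbb E_{p'}b_i^2$, the site is good, and the Lemma applies.

(b) Taking norms in (1) gives $(1-\|A\|)\|u\|\le\|\beta\|$. Squaring and using $\beta_i^2\le\mathbb E_{p'}b_i^2$ gives (T). ∎

In part (a) we could equally have minimized the expected number of disagreements. The Euclidean norm serves only to recover Marton's statements about $W_2$.

## 4. Strong mixing

Consider a specification on $\mathbb Z^d$. This is a family of laws $q_B(\cdot|x)$ on $S^B$, for finite $B\subset\mathbb Z^d$ and $x\in S^{\mathbb Z^d}$, which depend only on $x$ outside $B$ and are consistent under conditioning. Let $|v|$ denote the maximum norm on $\mathbb Z^d$.

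Let $\varphi\ge0$ satisfy $\sum_{v\in\mathbb Z^d}\varphi(|v|)<\infty$. *Strong mixing in $B$* means the following: if $x,x'$ differ only at $k\notin B$, then the marginals of $q_B(\cdot|x)$ and $q_B(\cdot|x')$ on any nonempty $M\subset B$ are at distance at most $\varphi(\operatorname{dist}(k,M))$.

By dominated convergence there is an integer $m=m(d,\varphi)$ such that
$$\sum_v\varphi(|v|)\min(1,d|v|/m)\le\tfrac14.\tag{2}$$
Put $V=m^d$. A *block* is a subset of a cube of side $m$.

**Theorem 3.** *Assume that:*

- *strong mixing holds in every block;*
- *all nonzero single-site probabilities $q_i(a|x)$ are at least $\alpha_0>0$;*
- *for every block $B$ and every $x$, the support of $q_B(\cdot|x)$ is connected under single-site changes.*

*Let $\sigma$ be the infimum of the nonzero values of $q_B(z|x)$ over all blocks $B$ and all $z,x$. Then $\sigma>0$. Moreover, for every finite $\Lambda$, every boundary condition $\xi$ and every $p\ll q=q_\Lambda(\cdot|\xi)$, condition (T) holds with $C=4V^2/\sigma^2$.*

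For positive specifications the third assumption is automatic, and $\sigma\ge\alpha_0^V$ by successive conditioning. The constant then depends only on $d,\varphi,\alpha_0$, as in [1], and Theorem 1 gives (E) uniformly in $\Lambda$ and $\xi$. When there are zeros, the third assumption is necessary for the conclusion (Section 6).

*Proof.* Let $N=|S|^V$. Some point has $q_B(\cdot|x)$-mass at least $1/N$, and neighbouring points of the support have mass ratio at least $\alpha_0$. Thus $\sigma\ge\alpha_0^N/N>0$.

Pinning $q_\Lambda(\cdot|\xi)$ gives a measure of the same form, so it is enough to treat $(p,q)$ itself. Take $(Y,X)$, $u$ and $\beta$ as in Section 3, with $u$ and $\beta$ equal to zero outside $\Lambda$. We will resample a block $B$ instead of a site. Steps 1 and 2 are the block versions of the two terms on the right of (1).

**Step 1: the discrepancy of a block.** Let $p(y)>0$, $r=p_B(\cdot|y)$ and $s=q_B(\cdot|y)$. We claim that
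$$|r-s|\le\sigma^{-1}\sum_{j\in B}\mathbb E_rb_j.\tag{3}$$

On the support of $s$, let $g=r/s$. Let $g_j$ be the conditional expectation of $g$ under $s$ given all spins except the $j$-th. Summing first over the $j$-th spin shows that
$$\sum_zs(z)|g-g_j|(z)=2\,\mathbb E_rb_j.$$

Join a maximum of $g$ to a minimum of $g$ by a shortest path in the support. A step $z\to z'$ at site $j$ has $g_j(z)=g_j(z')$, so it changes $g$ by at most $|g-g_j|(z)+|g-g_j|(z')$. A shortest path repeats no point and never changes the same site twice in a row. So no pair $(z,j)$ is used twice, and
$$\max g-\min g\le\sum_{j\in B}\sum_z|g-g_j|(z)\le\frac2\sigma\sum_{j\in B}\mathbb E_rb_j.$$
Since $\mathbb E_sg=1$, we have $|r-s|=\frac12\mathbb E_s|g-1|\le\frac12(\max g-\min g)$. This proves (3).

**Step 2: changing one boundary spin.** On $S^B$ define
$$c(z,z')=\sum_{i\in B}u_i\mathbf 1\{z_i\ne z'_i\}.$$
Call $f$ *Lipschitz* if $|f(z)-f(z')|\le c(z,z')$ for all $z,z'$. We claim that if $f$ is Lipschitz and $x,x'$ differ only at $k\notin B$, then
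$$|q_B(f|x)-q_B(f|x')|\le2\sum_{i\in B}u_i\,\varphi(|i-k|).\tag{4}$$

List $B$ as $i_1,i_2,\dots$ in order of nondecreasing distance from $k$. Let $f_\ell(z)$ be the value of $f$ after overwriting $z_{i_1},\dots,z_{i_\ell}$ with a fixed spin. Then $f_0=f$, and $f_{|B|}$ is constant.

The difference $f_{\ell-1}-f_\ell$ is at most $u_{i_\ell}$ in absolute value. It depends only on the spins in $\{i_\ell,i_{\ell+1},\dots\}$, a set at distance $|i_\ell-k|$ from $k$. By strong mixing, its two expectations differ by at most $2u_{i_\ell}\varphi(|i_\ell-k|)$. Summing over $\ell$ proves (4).

**Step 3: resampling a block.** Kantorovich duality on a finite set says that the least expected cost $c$ of a coupling of two laws equals the largest difference between their expectations of a Lipschitz function.

Condition on $(Y,X)=(y,x)$. A Lipschitz function has oscillation at most $\sum_{i\in B}u_i$. Compare $p_B(f|y)$ with $q_B(f|y)$ by (3). Then change $y$ into $x$ one site at a time, using (4). By duality, $p_B(\cdot|y)$ and $q_B(\cdot|x)$ have a coupling of expected cost at most
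$$\sum_{i\in B}u_i\Big(\sigma^{-1}\sum_{j\in B}p_B(b_j|y)+2\sum_{k\notin B}\varphi(|i-k|)\mathbf 1\{y_k\ne x_k\}\Big).$$

Resample the spins in $B$ from this coupling. We obtain a coupling of $p$ and $q$ whose disagreement vector $u'$ equals $u$ outside $B$. Mixtures of couplings are couplings, so $\|u+t(u'-u)\|^2$ is minimized over $t\in[0,1]$ at $t=0$. Differentiating there gives the first inequality in
$$\sum_{i\in B}u_i^2\le\sum_{i\in B}u_iu_i'\le\sigma^{-1}\sum_{i,j\in B}u_i\beta_j+2\sum_{i\in B,\,k\notin B}\varphi(|i-k|)\,u_iu_k.\tag{5}$$
The second is the cost bound averaged over $(Y,X)$.

**Step 4: summing over cubes.** Sum (5) over $B=Q\cap\Lambda$, where $Q$ runs through all cubes of side $m$.

Each site lies in $V$ cubes, so the left side sums to $V\|u\|^2$. By Cauchy–Schwarz, the first term on the right sums to at most $\sigma^{-1}V^2\|u\|\|\beta\|$.

At most $V\min(1,d|v|/m)$ cubes contain $i$ but not $i+v$. Also $\sum_iu_iu_{i+v}\le\|u\|^2$. So by (2) the last term sums to at most $\frac12V\|u\|^2$.

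Therefore $\|u\|\le2V\sigma^{-1}\|\beta\|$, which gives (T). ∎

## 5. Marton's corollaries

For completeness we recall how these follow from (E), as in [1]. Let $\Gamma_i$ resample site $i$ from $q_i$. Let $\Gamma=\frac1n\sum_i\Gamma_i$ be the Gibbs sampler, with Dirichlet form $\mathcal E_\Gamma(g,g)=\langle(\mathrm{Id}-\Gamma)g,g\rangle_q$.

**Entropy contraction.** The chain rule gives
$$D(p\|q)-D(p\Gamma_i\|q)=\mathbb E_pD\big(p_i(\cdot|Y)\,\|\,q_i(\cdot|Y)\big).$$
Convexity of relative entropy and (E) now yield
$$D(p\Gamma\|q)\le\Big(1-\frac\alpha{Cn}\Big)D(p\|q).$$

**Log-Sobolev inequality.** Put $h_i(y)=\sum_a\sqrt{p_i(a|y)q_i(a|y)}$. Factoring $p_i-q_i=(\sqrt{p_i}-\sqrt{q_i})(\sqrt{p_i}+\sqrt{q_i})$ and applying Cauchy–Schwarz gives $b_i^2\le1-h_i^2$. Hence
$$D(p\|q)\le\frac{2C}\alpha\sum_i\mathbb E_p(1-h_i^2)=\frac{2Cn}\alpha\,\mathcal E_\Gamma\big(\sqrt{p/q},\sqrt{p/q}\big).$$

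## 6. Measures with zeros

For measures of full support, the results above contain Theorems 1–3 of [1] as printed. When zeros are allowed, two printed statements need correction.

**The constant $\alpha$.** In [1], $\alpha$ is the minimum of $q_i(x_i|x)$ over the support of $q$. The proof then uses it as a lower bound for marginals, which it need not be. With that definition Theorem 1 is false.

Take $S=\{0,1,2\}$, $n=2$, and
$$q=(1-\varepsilon)\delta_{(2,2)}+\varepsilon\,\mathrm{Unif}(\{0,1\}^2),\qquad p=\delta_{(0,0)}.$$
The printed constant is $1/2$. We have $b_1=b_2=1/2$, and (T) holds with $C=4$ for every $\varepsilon\in(0,1)$. But $D(p\|q)=\log(4/\varepsilon)$ is unbounded.

Our $\alpha$ is the quantity Marton's proof uses. Her entropy bound under Dobrushin's condition is deduced from Theorem 1 and inherits this correction, and we claim it only with the corrected constant. Her assertion (T) under that condition does not involve $\alpha$; it is exactly Theorem 2(b).

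**Connected supports.** Suppose the support of $q=q_B(\cdot|x)$ is disconnected, and let $p$ be $q$ conditioned on one component. Then every $b_i$ vanishes although $p\ne q$, so (T) fails for every $C$.

The other hypotheses of Theorem 3 do not exclude this. On $\mathbb Z$, force the spins at $2j$ and $2j+1$ to be equal, and make the pairs independent fair bits. This specification is strongly mixing with $\varphi(r)=\mathbf 1\{r\le1\}$ and has $\alpha_0=1$, yet the support on a pair is $\{00,11\}$. The proof in [1] uses positivity in its Lemma 4. Theorem 3 above assumes only connectedness, which the conclusion itself implies.
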